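\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,bm,cite}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\Q}{\mathrm{Q}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\p}{\bm{p}}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\ip}[2]{\langle #1\,,#2\rangle}
\newcommand{\br}[2]{[\![ #1\,,#2 ]\!]}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Central limit theorems for parabolic SPDEs\\ by It\^o calculus}
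\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve the stochastic heat equation on $\R^d$ with a Lipschitz
coefficient and a Gaussian noise that is white in time, and whose spatial
covariance is a finite measure obeying Dalang's condition. Chen, Khoshnevisan,
Nualart and Pu used Malliavin calculus to prove central limit theorems, ordinary
and functional, for the spatial averages of $g(u(t\,,x))$ when $g$ is Lipschitz.
We give a short proof of these theorems, under the same hypotheses, in which the
solution is never differentiated. The point is that $g(u(t\,,x))$ has the same
mild form as $u(t\,,x)$, up to a bounded predictable factor in the integrand.
This follows from Girsanov's theorem, an $L^1$ stability estimate, and the
Hahn--Banach theorem.
\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

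We study the stochastic heat equation
\begin{equation}\label{SHE}
  \partial_t u=\tfrac12\Delta u+\sigma(u)\eta
  \quad\text{on $(0\,,\infty)\times\R^d$},\qquad u(0)\equiv1 .
\end{equation}
Here $\sigma$ belongs to the space $\lip$ of Lipschitz functions from $\R$ to
$\R$. The noise $\eta$ is centered and Gaussian, with formal covariance
$\delta_0(t-s)f(x-y)$, where $f$ is a nonnegative, nonnegative-definite, tempered
measure on $\R^d$. In precise terms, the variables
$W_t(\phi):=\int_{(0,t)\times\R^d}\phi(x)\,\eta(\d s\,\d x)$, indexed by $t\ge0$
and Schwartz functions $\phi\in\mathscr{S}(\R^d)$, satisfy
\[
  \Cov[W_s(\phi)\,,W_t(\phi')]=(s\wedge t)\ip{\phi}{\phi'}_{\HH_0},
  \qquad
  \ip{\phi}{\phi'}_{\HH_0}:=\int_{\R^d}\phi(x)(\phi'*f)(x)\,\d x .
\]
We always assume Dalang's condition,
\begin{equation}\label{Dalang}
  \Upsilon(\lambda):=\frac{2}{(2\pi)^d}\int_{\R^d}
  \frac{\hat f(\d z)}{2\lambda+\|z\|^2}<\infty\qquad[\lambda>0].
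\end{equation}
Let $\p_t(x):=(2\pi t)^{-d/2}\exp(-\|x\|^2/(2t))$ for $t>0$, and $\p_t:=0$ for
$t\le0$. By Dalang's theorem \cite[Theorem 13]{Dalang}, Picard iteration
converges to a predictable solution of the mild equation
\begin{equation}\label{mild}
  u(t\,,x)=1+\int_{(0,t)\times\R^d}\p_{t-s}(x-z)\sigma(u(s\,,z))\,\eta(\d s\,\d z).
\end{equation}
This solution is continuous in $L^2(\Omega)$, and is bounded in $L^k(\Omega)$ on
$[0\,,T]\times\R^d$ for all finite $k$ and $T$. No other theorem about
\eqref{SHE} will be used.

Under the condition
\begin{equation}\label{finite}
  f(\R^d)<\infty,
\end{equation}
the field $u(t)$ is stationary and ergodic \cite{CKNP1}, so that its spatial
averages obey a law of large numbers. Huang, Nualart and Viitasaari \cite{HNV}
began the study of the fluctuations of these averages; see also \cite{HNVZ}. For
nonlinear observables the basic result is the following.

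\begin{theorem}[Chen, Khoshnevisan, Nualart and Pu {\cite[Theorem 1.1]{CKNP2}}]
\label{th:main}
If \eqref{finite} holds, then for all $t>0$ and $g\in\lip$ the random variables
\begin{equation}\label{CLT}
  N^{-d/2}\int_{[0,N]^d}\big\{g(u(t\,,x))-\E[g(u(t\,,0))]\big\}\,\d x
\end{equation}
converge in distribution to a centered normal law as $N\to\infty$. When $\sigma$
is a nonzero constant, \eqref{finite} is also necessary for this conclusion.
\end{theorem}

We know of two earlier proofs in this generality. The original one \cite{CKNP2}
shows that integrals over disjoint boxes are asymptotically independent, extracts
a limit process by compactness, and recognizes it as a continuous L\'evy process.
The second, by the same authors \cite[Theorem 2.1]{CKNP3}, combines the
Malliavin--Stein method with an ergodic theorem for the noise, and also gives
convergence in total variation when the limit is nondegenerate. Both rest on the
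Clark--Ocone formula and on a separate theorem \cite[Theorem 6.4]{CKNP1}, which
says that $u(t\,,x)$ is Malliavin differentiable and bounds the moments of its
derivative by a heat kernel. When $d=1$ and $f=\delta_0$, Li and Milesis
\cite{LM} have recently treated measurable $g$, with rates, by localizing the
solution. Their argument uses the independence of the noise on disjoint regions,
which fails for general $f$.

The aim of this paper is to prove Theorem \ref{th:main} and its functional
versions \cite[Theorems 2.3 and 2.4]{CKNP2} with ordinary stochastic calculus. If
$g$ is linear, then \eqref{mild} displays \eqref{CLT} as the terminal value of a
martingale, and one only needs a law of large numbers for its quadratic
variation. We show that every Lipschitz $g$ is as easy as a linear one:
$g(u(t\,,x))$ has the representation \eqref{mild}, with a bounded factor inserted
in the integrand. The factor is produced by duality, and is never computed. For
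this reason no derivative of $u$, $\sigma$ or $g$ appears, and nothing has to be
smoothed. We do not address total variation or rates of convergence.

Several ingredients have a history. Deuschel \cite{Deuschel} proved a central
limit theorem (CLT) for smooth functionals of lattice diffusions by joining a
stochastic integral representation to the martingale CLT, and we follow that
plan. Finding such representations by a small Girsanov shift is an idea of
Haussmann \cite{Haussmann} and Bismut \cite{Bismut}, who differentiate the
solution along the shift. What we add is that a Lipschitz bound in $L^1$ and the
Hahn--Banach theorem can replace the differentiation. Our use of the mixing of
the noise parallels the use of its ergodicity in \cite{CKNP3}. Other sources are
named where they enter.

We close with notation. The augmented filtration of $W$ is $\{\F_s\}_{s\ge0}$,
and $\|\cdot\|_k$ is the norm of $L^k(\Omega)$. We write $L^2$ for $L^2(\R^d)$,
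$\lip(g)$ for the Lipschitz constant of $g$, and
$\|g\|_{\lip}:=|g(0)|+\lip(g)$. Condition \eqref{finite} is assumed everywhere
except in \S\ref{sec:nec}.

\section{Main results}

\subsection{A mild form for Lipschitz observables}

By dominated convergence, $\Upsilon$ vanishes at infinity. Let $\lambda>0$ be any
number such that
\begin{equation}\label{lambda}
  8[\lip(\sigma)]^2\,\Upsilon(\lambda)\le1 .
\end{equation}
The limit theorems will be deduced from the following representation.

\begin{theorem}\label{th:rep}
For all $t>0$, $x\in\R^d$ and $g\in\lip$ there is a predictable random field
$\theta$ such that $|\theta|\le2\e^{\lambda t}\lip(g)$ and, almost surely,
\begin{equation}\label{rep}
  g(u(t\,,x))=\E[g(u(t\,,x))]+\int_{(0,t)\times\R^d}
  \theta(s\,,z)\,\p_{t-s}(x-z)\sigma(u(s\,,z))\,\eta(\d s\,\d z).
\end{equation}
\end{theorem}

The shape of \eqref{rep} agrees with the Clark--Ocone formula and the known
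factorization of the Malliavin derivative of $u(t\,,x)$ into $\sigma(u(s\,,z))$
and a fundamental solution of the linearized equation \cite{GuLi,CKNP3}. The
proof uses neither of them.

\subsection{The occupation field}

Fix $t>0$; at $t=0$ all the fields below vanish. For $N>0$,
$\psi\in L^1(\R^d)\cap L^2$ and $g\in\lip$, put
\begin{equation}\label{X}
  X_N(\psi\,,g):=N^{-d/2}\int_{\R^d}\psi(x/N)
  \big\{g(u(t\,,x))-\E[g(u(t\,,0))]\big\}\,\d x .
\end{equation}
This is the normalized occupation field $N^{d/2}\mathcal{S}_{N,t}(\psi\,,g)$ of
\cite{CKNP2}. Let $m_k:=\sup_{s\le t,\,z\in\R^d}\|\sigma(u(s\,,z))\|_k$, which is
finite.

\begin{theorem}\label{th:mom}
For all such $N,\psi,g$ and every $k\ge2$,
\begin{equation}\label{mom}
  \|X_N(\psi\,,g)\|_k\le4\e^{\lambda t}m_k\sqrt{kt f(\R^d)}\;\lip(g)\|\psi\|_{L^2}.
\end{equation}
\end{theorem}

Hence $X_N$ extends by continuity to a bilinear map on $L^2\times\lip$, for which
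\eqref{mom} remains true. As in \cite{CKNP2}, this extension defines
$X_N(\psi\,,g)$ when $\psi$ is not integrable.

\subsection{A functional CLT}

We shall see that, for $g,G\in\lip$, the integral
\begin{equation}\label{B}
  \mathbf{B}_t(g\,,G):=\int_{\R^d}\Cov[g(u(t\,,y))\,,G(u(t\,,0))]\,\d y
\end{equation}
converges absolutely. Give $L^2\times\lip$ the metric $\mathsf{d}$ that comes
from the norm $\|\psi\|_{L^2}+\|g\|_{\lip}$. For a compact subset $\mathscr{K}$,
let $\bm{N}_{\mathscr{K}}(r)$ be the least number of open balls of radius $r$,
centered in $\mathscr{K}$, that cover $\mathscr{K}$.

\begin{theorem}\label{th:FCLT}
As $N\to\infty$, the finite-dimensional distributions of $X_N$ converge to those
of a centered Gaussian field $\Gamma_t$ on $L^2\times\lip$ with
\begin{equation}\label{Gamma}
  \Cov[\Gamma_t(\psi\,,g)\,,\Gamma_t(\Psi\,,G)]
  =\ip{\psi}{\Psi}_{L^2}\,\mathbf{B}_t(g\,,G).
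\end{equation}
Suppose that $\mathscr{K}\subset L^2\times\lip$ is compact and that
$\int_0^1[\bm{N}_{\mathscr{K}}(r)]^\varepsilon\,\d r<\infty$ for some
$\varepsilon>0$. Then $X_N$ and $\Gamma_t$ have continuous versions on
$\mathscr{K}$, and $X_N$ converges weakly to $\Gamma_t$ in $C(\mathscr{K})$.
\end{theorem}

In particular, $\mathbf{B}_t$ is symmetric and nonnegative definite. The choice
$\psi=\bm{1}_{[0,1]^d}$ gives the direct half of Theorem \ref{th:main}, with
variance $\mathbf{B}_t(g\,,g)$. The choices $\mathscr{K}=\mathscr{F}\times\{g\}$
and $\mathscr{K}=\{\psi\}\times\mathscr{G}$ give Theorems 2.3 and 2.4 of
\cite{CKNP2}.

\section{Preliminaries}

\subsection{A heat kernel estimate}

The next lemma is a form of the Brownian bridge computation that is customary for
equations started from a point mass; compare \cite{ChenHuang}.

\begin{lemma}\label{lem:heat}
Let $q\equiv1$, or let $q(r\,,y)=\p_{r-s}(y-z)$ for some $s\ge0$ and $z\in\R^d$.
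Then, for all $t>0$ and $x\in\R^d$,
\[
  \int_0^t\e^{-2\lambda(t-r)}
  \big\|\p_{t-r}(x-\bullet)\,q(r\,,\bullet)\big\|_{\HH_0}^2\,\d r
  \le2\Upsilon(\lambda)\,q(t\,,x)^2 .
\]
\end{lemma}

\begin{proof}
The function $\kappa(r):=(\p_r*f)(0)=(2\pi)^{-d}\int\e^{-r\|z\|^2/2}\hat f(\d z)$
is nonincreasing, and its Laplace transform is $\Upsilon$. Every translate of
$\p_r$ has squared $\HH_0$-norm $\kappa(2r)$. This settles the case $q\equiv1$.
In the other case only $s<r<t$ contributes, and there
\[
  \p_{t-r}(x-y)\,\p_{r-s}(y-z)=\p_{t-s}(x-z)\,
  \p_{(t-r)(r-s)/(t-s)}\Big(y-z-\frac{r-s}{t-s}(x-z)\Big).
\]
Put $\alpha(r):=(t-r)\wedge(r-s)$. Since $2(t-r)(r-s)/(t-s)\ge\alpha(r)$, our
integral is at most $q(t\,,x)^2$ times
$\int_s^t\e^{-\lambda\alpha(r)}\kappa(\alpha(r))\,\d r\le2\Upsilon(\lambda)$.
\end{proof}

\subsection{Stochastic calculus}\label{sec:calc}

Fix $t>0$. For predictable fields $v,h$ on $(0\,,t)\times\R^d$, write
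\[
  \ip{v}{h}_\HH:=\int_0^t\ip{v(s)}{h(s)}_{\HH_0}\,\d s,\qquad
  \eta(v):=\int_{(0,t)\times\R^d}v\,\d\eta .
\]
The Walsh integral $\eta(v)$ exists when $\E\ip{|v|}{|v|}_\HH<\infty$, and
$\E[\eta(v)\eta(h)]=\E\ip{v}{h}_\HH$; see \cite{Walsh,Dalang}. Because $f\ge0$,
the Minkowski and Cauchy--Schwarz inequalities give
\begin{equation}\label{Mink}
  \big\|\ip{v}{h}_\HH\big\|_{k/2}\le\ip{\|v\|_k}{\|h\|_k}_\HH\qquad[k\ge2],
\end{equation}
where $\|v\|_k$ is the function $(s\,,z)\mapsto\|v(s\,,z)\|_k$. Call a field
\emph{elementary} if it is a finite sum of terms
$\xi\bm{1}_{(r,r']}(s)\phi(z)$, where $0\le r<r'\le t$,
$\phi\in\mathscr{S}(\R^d)$, and $\xi$ is bounded and $\F_r$-measurable.

The process $W$ is a cylindrical Brownian motion, so the following textbook facts
are available; see \cite[Chapters 4 and 10]{DPZ} and
\cite[Chapters IV, V and VIII]{RY}.
\begin{itemize}
\item \emph{It\^o's representation theorem.} The variables $\e^{\eta(h)}$, with
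  $h$ elementary and nonrandom, span a dense subspace of $L^2(\F_t)$. The
  variables $\eta(h)$, with $h$ elementary, are dense among the centered elements
  of $L^2(\F_t)$. Every $\{\F_s\}$-martingale has a continuous version.
\item \emph{Girsanov's theorem.} Let $h$ be elementary. Under the probability
  measure with density $\exp\{\eta(h)-\frac12\ip{h}{h}_\HH\}$, the noise
  $\eta-h*f$ has on $[0\,,t]$ the law that $\eta$ has under $\P$, and its
  increments after time $s$ are independent of $\F_s$. The convolution is in the
  space variable.
\item \emph{The stochastic Fubini theorem.} If the integrands $v_\alpha$ depend
  measurably on a parameter and $\int\|\eta(v_\alpha)\|_2\,\d\alpha<\infty$, then
  $\eta(\int v_\alpha\,\d\alpha)=\int\eta(v_\alpha)\,\d\alpha$. Integrals with
  parameters are always taken in jointly measurable versions \cite{SY}.
\end{itemize}

For $X,Y\in L^2(\F_t)$, let $\br{X}{Y}$ be the quadratic covariation at time $t$
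of the martingales $\E(X\mid\F_s)$ and $\E(Y\mid\F_s)$. This bracket is bilinear,
it ignores additive constants, and $\br{\eta(v)}{\eta(h)}=\ip{v}{h}_\HH$.
Moreover,
\begin{equation}\label{KW}
  \E\br{X}{Y}=\Cov(X\,,Y),\qquad \big\|\br{X}{Y}\big\|_1\le\|X\|_2\|Y\|_2 .
\end{equation}
The Burkholder--Davis--Gundy inequality, with the constant of \cite{CK}, reads
\begin{equation}\label{BDG}
  \|X-\E X\|_k^2\le4k\,\big\|\br{X}{X}\big\|_{k/2}\qquad[k\ge2].
\end{equation}

\subsection{Translations}

An $\F_t$-measurable variable $X$ is almost surely a function of the
$W_s(\phi)$. Let $\tau_xX$ be the same function of the $W_s(\phi(\bullet-x))$.
Since the noise is homogeneous, $\tau_x$ preserves joint laws and commutes with
conditioning on $\F_s$. A covariation is a limit in probability of sums of
products of increments, so $\tau_x\br{X}{Y}=\br{\tau_xX}{\tau_xY}$. Also
$\tau_xu(t\,,y)=u(t\,,x+y)$, as this holds for each Picard iterate. Finally, the
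noise is mixing:

\begin{lemma}\label{lem:mix}
If $X,Y\in L^2(\F_t)$, then $\Cov(\tau_xX\,,Y)\to0$ as $\|x\|\to\infty$.
\end{lemma}

\begin{proof}
By density we may take $X=\e^{\eta(h)}$ and $Y=\e^{\eta(h')}$, with $h,h'$
elementary and nonrandom. The covariance is then
$\E X\,\E Y\,(\exp\ip{h_x}{h'}_\HH-1)$, where $h_x(s\,,z):=h(s\,,z-x)$. The
functions $h_x$ tend to zero boundedly, and $h'*f$ is integrable. Hence
$\ip{h_x}{h'}_\HH\to0$.
\end{proof}

\section{Proof of Theorem \ref{th:rep}}

We first bound the response of a linear equation to a random source, in terms of
the \emph{first} moment of the source. (For space-time white noise on an
interval, $L^1$ stability was studied by another method in \cite{FP}.) In this
lemma the filtration may be larger than the one that the noise generates,
provided that the increments of the noise after time $s$ are independent of
$\F_s$.

\begin{lemma}\label{lem:L1}
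Let $a,b,w$ be predictable fields on $[0\,,T]\times\R^d$, with
$|a|\le\lip(\sigma)$ and with $b,w$ bounded in $L^2(\Omega)$. Suppose that, for
all $(t\,,x)\in[0\,,T]\times\R^d$,
\[
  w(t\,,x)=\int_0^t\!\!\int_{\R^d}\p_{t-s}(x-z)b(s\,,z)\,\d z\,\d s
  +\int_{(0,t)\times\R^d}\p_{t-r}(x-y)a(r\,,y)w(r\,,y)\,\eta(\d r\,\d y).
\]
Then, for all such $(t\,,x)$,
\[
  \E|w(t\,,x)|\le2\e^{\lambda t}
  \int_0^t\!\!\int_{\R^d}\p_{t-s}(x-z)\,\E|b(s\,,z)|\,\d z\,\d s .
\]
\end{lemma}

\begin{proof}
Write the equation as $w=w_0+\J w$, where $\J$ is the linear operator given by
the stochastic integral. Let $q$ be as in Lemma \ref{lem:heat}, let $c\ge0$, and
let $\Phi$ be predictable. That lemma, the isometry, \eqref{Mink} and
\eqref{lambda} show that
\begin{equation}\label{half}
  \|\Phi(t\,,x)\|_2\le c\,\e^{\lambda t}q(t\,,x)\ \text{ for all $t,x$}
  \quad\Longrightarrow\quad
  \|\J\Phi(t\,,x)\|_2\le\tfrac12c\,\e^{\lambda t}q(t\,,x)\ \text{ for all $t,x$}.
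\end{equation}
With $q\equiv1$ we find that $\J^nw(t\,,x)\to0$ in $L^2(\Omega)$. Therefore
$w(t\,,x)=\sum_{n\ge0}\J^nw_0(t\,,x)$.

Next take $q(t\,,x)=\p_{t-s}(x-z)$, and set $K_n^{s,z}:=\J^nq$. These fields
vanish up to time $s$. Hence $\xi K_n^{s,z}=\J^n(\xi q)$ for every
$\xi\in L^2(\F_s)$, and \eqref{half} gives
\begin{equation}\label{K}
  \|\xi K_n^{s,z}(t\,,x)\|_2\le2^{-n}\e^{\lambda t}\p_{t-s}(x-z)\|\xi\|_2 .
\end{equation}
We use \eqref{K} twice. With $\xi=b(s\,,z)$, it allows us to apply the stochastic
Fubini theorem $n$ times, which yields
\[
  \J^nw_0(t\,,x)=\int_0^t\!\!\int_{\R^d}b(s\,,z)K_n^{s,z}(t\,,x)\,\d z\,\d s .
\]
With $\xi=|b(s\,,z)|^{1/2}$, it combines with the Cauchy--Schwarz inequality to
give
\[
  \E\big|b(s\,,z)K_n^{s,z}(t\,,x)\big|\le\|\xi\|_2\,\|\xi K_n^{s,z}(t\,,x)\|_2
  \le2^{-n}\e^{\lambda t}\p_{t-s}(x-z)\,\E|b(s\,,z)| .
\]
Integrate over $(s\,,z)$ and sum over $n$.
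\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rep}]
Put $F:=g(u(t\,,x))$ and $A:=2\e^{\lambda t}\lip(g)$. On the predictable
$\sigma$-field of $\Omega\times(0\,,t)\times\R^d$, define the finite measure
$\mu:=\p_{t-s}(x-z)\,\P(\d\omega)\,\d s\,\d z$. We claim that
\begin{equation}\label{dual}
  \big|\E[F\eta(h)]\big|\le A\,\big\|\sigma(u)\,(h*f)\big\|_{L^1(\mu)}
  \qquad\text{for every elementary $h$}.
\end{equation}

To see this, let $\varepsilon>0$,
$Z_\varepsilon:=\exp\{\varepsilon\eta(h)-\frac12\varepsilon^2\ip{h}{h}_\HH\}$ and
$\d\Q:=Z_\varepsilon\,\d\P$. By Girsanov's theorem,
$\tilde\eta:=\eta-\varepsilon h*f$ is under $\Q$ a copy of our noise. Let
$\tilde u$ be the solution of \eqref{mild} that it drives. The law of $\tilde u$
under $\Q$ is that of $u$ under $\P$, whence
\begin{equation}\label{shift}
  \E[(Z_\varepsilon-1)F]=\E_\Q\big[g(u(t\,,x))-g(\tilde u(t\,,x))\big].
\end{equation}
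Substitute $\eta=\tilde\eta+\varepsilon h*f$ in the equation for $u$, and
subtract the equation for $\tilde u$. We find that $w:=u-\tilde u$ solves the
equation of Lemma \ref{lem:L1}, driven by $\tilde\eta$, with
\[
  a:=\frac{\sigma(u)-\sigma(\tilde u)}{u-\tilde u}\,\bm{1}_{\{u\ne\tilde u\}},
  \qquad b:=\varepsilon\,\sigma(u)\,(h*f).
\]
The fields $b$ and $w$ are bounded in $L^2(\Q)$, because $h*f$ is bounded,
$Z_\varepsilon\in L^2(\P)$, and $u$ is bounded in $L^4(\P)$. Thus \eqref{shift}
and Lemma \ref{lem:L1}, applied under $\Q$, give
\[
  \left|\E\left[\frac{Z_\varepsilon-1}{\varepsilon}\,F\right]\right|
  \le A\,\E\left[Z_\varepsilon\int_0^t\!\!\int_{\R^d}\p_{t-s}(x-z)
  \big|\sigma(u(s\,,z))\,(h*f)(s\,,z)\big|\,\d z\,\d s\right].
\]
Now $\ip{h}{h}_\HH$ is bounded and $\eta(h)$ has all exponential moments. So
$Z_\varepsilon\to1$ and $(Z_\varepsilon-1)/\varepsilon\to\eta(h)$ in $L^2(\P)$ as
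$\varepsilon\downarrow0$. Both $F$ and the double integral lie in $L^2(\P)$ and
do not depend on $\varepsilon$. This proves \eqref{dual}.

By \eqref{dual}, the rule $\sigma(u)(h*f)\mapsto\E[F\eta(h)]$ is a well-defined
linear functional, of norm at most $A$, on a subspace of $L^1(\mu)$. Extend it to
$L^1(\mu)$ by the Hahn--Banach theorem. Since $L^1(\mu)^*=L^\infty(\mu)$, there
is a predictable $\theta$ with $|\theta|\le A$ such that, for all elementary $h$,
\[
  \E[F\eta(h)]=\int\theta\,\sigma(u)\,(h*f)\,\d\mu=\E\ip{v}{h}_\HH,
  \qquad v(s\,,z):=\theta(s\,,z)\p_{t-s}(x-z)\sigma(u(s\,,z)).
\]
The integral $\eta(v)$ exists because $\theta$ is bounded. By the isometry, the
centered variable $F-\E F-\eta(v)$ is orthogonal to $\eta(h)$ for every
elementary $h$. It therefore vanishes, by It\^o's representation theorem.
\end{proof}

\section{Short-range dependence}

Fix $t>0$ and $g,G\in\lip$, and define
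\[
  R(y):=\br{g(u(t\,,y))}{G(u(t\,,0))},\qquad
  \rho(y):=\int_0^t(\p_{2s}*f)(y)\,\d s\qquad[y\in\R^d].
\]
Theorem \ref{th:rep}, \eqref{Mink} and the semigroup property show that, for
$k\ge2$,
\begin{equation}\label{R}
  \|R(y)\|_{k/2}\le4\e^{2\lambda t}m_k^2\,\lip(g)\lip(G)\,\rho(y),
  \qquad\text{and}\qquad\int_{\R^d}\rho(y)\,\d y=tf(\R^d).
\end{equation}
By \eqref{KW}, the integral \eqref{B} is therefore absolutely convergent, and
equals $\int\E R(y)\,\d y$.

Let $\psi,\Psi\in L^1(\R^d)\cap L^2$. Then \eqref{X} is a Bochner integral in
$L^2(\Omega)$, and by \eqref{KW} the bracket passes through such integrals. Since
$\br{g(u(t\,,x+y))}{G(u(t\,,x))}=\tau_xR(y)$, a change of variables gives
\begin{equation}\label{QV}
  \br{X_N(\psi\,,g)}{X_N(\Psi\,,G)}=\int_{\R^d}I_N(y)\,\d y,\qquad
  I_N(y):=\int_{\R^d}\psi\Big(x+\frac yN\Big)\Psi(x)\,\tau_{Nx}R(y)\,\d x .
\end{equation}
By the Minkowski and Cauchy--Schwarz inequalities,
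\begin{equation}\label{I}
  \|I_N(y)\|_{k/2}\le\|\psi\|_{L^2}\|\Psi\|_{L^2}\|R(y)\|_{k/2}\qquad[k\ge2].
\end{equation}

\subsection{Moments of the occupation field}

\begin{proof}[Proof of Theorem \ref{th:mom}]
Take $(\Psi\,,G)=(\psi\,,g)$. By \eqref{R}--\eqref{I}, the bracket of
$X_N(\psi\,,g)$ with itself has $L^{k/2}(\Omega)$-norm at most
$4\e^{2\lambda t}m_k^2\,tf(\R^d)[\lip(g)]^2\|\psi\|_{L^2}^2$. Apply \eqref{BDG}.
\end{proof}

\begin{remark}
Although we do not need it, the constant can be made explicit. Let
$M:=|\sigma(0)|\vee\lip(\sigma)$, and choose $\lambda$ with
$8kM^2\Upsilon(\lambda)\le1$. By \eqref{mild}, \eqref{Mink} and \eqref{BDG}, the
finite number $m:=\sup_{s\le t}\e^{-\lambda s}\|\sigma(u(s\,,0))\|_k$ satisfies
$m\le2M+Mm\sqrt{2k\Upsilon(\lambda)}\le2M+m/2$. So the constant in \eqref{mom} is
at most $16M\e^{2\lambda t}\sqrt{ktf(\R^d)}$. This contains the bound of
\cite[Theorem 2.1]{CKNP2}.
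\end{remark}

\subsection{Asymptotics for the quadratic covariation}

\begin{proposition}\label{pr:LLN}
For all $\psi,\Psi\in L^2$ and $g,G\in\lip$,
\[
  \lim_{N\to\infty}\br{X_N(\psi\,,g)}{X_N(\Psi\,,G)}
  =\ip{\psi}{\Psi}_{L^2}\,\mathbf{B}_t(g\,,G)\qquad\text{in $L^1(\Omega)$}.
\]
\end{proposition}

\begin{proof}
By \eqref{mom} and \eqref{KW}, the bracket is a bounded bilinear function of
$(\psi\,,\Psi)$ with values in $L^1(\Omega)$, uniformly in $N$. So we may assume
that $\psi,\Psi\in L^1(\R^d)\cap L^2$. In view of \eqref{R}--\eqref{I} and
dominated convergence, it is enough to show that
$I_N(y)\to\ip{\psi}{\Psi}_{L^2}\E R(y)$ in $L^2(\Omega)$ for each $y$.

Replacing $\psi(x+y/N)$ by $\psi(x)$ changes $I_N(y)$, in $L^2(\Omega)$, by at
most
\[
  \|\psi(\bullet+y/N)-\psi\|_{L^2}\|\Psi\|_{L^2}\|R(y)\|_2,
\]
which tends to zero. The new integral has mean $\ip{\psi}{\Psi}_{L^2}\E R(y)$ and
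variance
\[
  \int_{\R^d}\int_{\R^d}(\psi\Psi)(x)\,(\psi\Psi)(x')
  \Cov\big[\tau_{N(x-x')}R(y)\,,R(y)\big]\,\d x\,\d x' .
\]
The covariance is bounded by $\|R(y)\|_2^2$, and by Lemma \ref{lem:mix} it tends
to zero whenever $x\ne x'$. As $\psi\Psi$ is integrable, the variance tends to
zero.
\end{proof}

\subsection{The converse half of Theorem \ref{th:main}}\label{sec:nec}

Here \eqref{finite} is not assumed, and we argue as in \cite{CKNP2}. Let
$\sigma\equiv c\ne0$, and let $g$ be the identity. By \eqref{mild}, $u(t)$ is a
Gaussian field with covariance $c^2\rho(x-y)$. So \eqref{CLT} is a centered
normal variable with variance
\[
  c^2\int_{\R^d}\rho(y)\prod_{j=1}^d\Big(1-\frac{|y_j|}{N}\Big)_+\d y,
\]
which increases to $c^2tf(\R^d)$ as $N\to\infty$. Normal laws whose variances
tend to infinity cannot converge weakly. Thus the CLT, even for this one $g$ and
one $t>0$, forces $f(\R^d)<\infty$.\qed

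\section{Proof of Theorem \ref{th:FCLT}}

\subsection{Finite-dimensional distributions}

Let $Y_N:=\sum_{i=1}^nc_iX_N(\psi_i\,,g_i)$, with $c_i\in\R$. By Proposition
\ref{pr:LLN}, $V_N:=\br{Y_N}{Y_N}$ converges in probability to the constant
\[
  V:=\sum_{i,j=1}^nc_ic_j\ip{\psi_i}{\psi_j}_{L^2}\mathbf{B}_t(g_i\,,g_j).
\]
Brackets are symmetric and $V_N\ge0$. So the right side of \eqref{Gamma} is a
covariance, and $\Gamma_t$ exists. The Dambis--Dubins--Schwarz theorem
\cite[Theorem V.1.7]{RY} gives $Y_N=\beta_N(V_N)$ for a standard Brownian motion
$\beta_N$, possibly on an extension of the probability space. For
$\gamma,\delta>0$,
\[
  \P\{|Y_N-\beta_N(V)|>\gamma\}\le\P\{|V_N-V|>\delta\}
  +\P\Big\{\sup_{r\ge0:\,|r-V|\le\delta}|\beta_N(r)-\beta_N(V)|>\gamma\Big\}.
\]
The last term does not depend on $N$, and vanishes as $\delta\downarrow0$. Hence
$Y_N$ converges in distribution to the centered normal law of variance $V$. By
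the Cram\'er--Wold device, this proves the first assertion of Theorem
\ref{th:FCLT}, and with it Theorem \ref{th:main}.

\subsection{Tightness}

What remains is the classical chaining argument for increments in $L^k(\Omega)$,
due to Pisier; see \cite[Chapter 11]{LT}. We include it for completeness. Choose
$k\ge2$ with $2/k\le\varepsilon$. As $X_N$ is bilinear and $\mathscr{K}$ is
bounded, \eqref{mom} provides a constant $C$, independent of $N$, such that
\[
  \|X_N(a)\|_k\le C\quad\text{and}\quad
  \|X_N(a)-X_N(b)\|_k\le C\,\mathsf{d}(a\,,b)\qquad[a,b\in\mathscr{K}].
\]
For $n\ge0$, let $\mathscr{K}_n\subset\mathscr{K}$ be a $2^{-n}$-net with
$\bm{N}_{\mathscr{K}}(2^{-n})$ points, and put
\[
  \zeta_{N,n}:=\max\big\{|X_N(a)-X_N(b)|:\ a,b\in\mathscr{K}_n\cup\mathscr{K}_{n+1},
  \ \mathsf{d}(a\,,b)\le3\cdot2^{-n}\big\}.
\]
Bounding a maximum of $k$th powers by their sum, we get
\[
  \|\zeta_{N,n}\|_k\le\delta_n:=3C\,2^{-n}
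  \big[2\bm{N}_{\mathscr{K}}(2^{-n-1})\big]^{2/k}.
\]
The entropy condition and the monotonicity of $\bm{N}_{\mathscr{K}}$ give
$\sum_n\delta_n<\infty$.

For $a$ in the countable dense set $\mathscr{D}:=\bigcup_n\mathscr{K}_n$, pick
$a_n\in\mathscr{K}_n$ within $2^{-n}$ of $a$. Then $X_N(a_n)\to X_N(a)$ in
$L^k(\Omega)$, so that $|X_N(a)-X_N(a_m)|\le\sum_{n\ge m}\zeta_{N,n}$ almost
surely. If also $b\in\mathscr{D}$ and $\mathsf{d}(a\,,b)\le2^{-m}$, then
$\mathsf{d}(a_m\,,b_m)\le3\cdot2^{-m}$. Consequently,
\[
  \sup_{N>0}\bigg\|\sup_{\substack{a,b\in\mathscr{D}\\
  \mathsf{d}(a,b)\le2^{-m}}}|X_N(a)-X_N(b)|\bigg\|_k
  \le3\sum_{n\ge m}\delta_n\longrightarrow0\qquad\text{as $m\to\infty$}.
\]
Thus $X_N$ is almost surely uniformly continuous on $\mathscr{D}$. Its continuous
extension to $\mathscr{K}$ is a version of $X_N$, and the laws of these versions
are tight in $C(\mathscr{K})$ by the Arzel\`a--Ascoli theorem. Every limit point
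as $N\to\infty$ has the finite-dimensional distributions of $\Gamma_t$. Hence
$\Gamma_t$ has a continuous version, to which $X_N$ converges weakly.\qed

\end{document}
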